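\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\K}{{\mathcal K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Fixity and spheres of consecutive odd dimensions]{Fixity and Free
Actions on Products of Spheres of Consecutive Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
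Let $G\subset U(n)$ be a finite group which acts freely on the Stiefel
manifold $U(n)/U(n-r)$. We prove that if $n\ge r^2$, then $G$ acts freely,
smoothly and homologically trivially on
$\Sph^{2n-1}\times\Sph^{2n-3}\times\dots\times\Sph^{2(n-r)+1}$, whatever its
order. The bound is sharp for every prime $r$. For arbitrary $n>r$ the same
conclusion holds if $G$ contains no $\Z/p\times\Z/p$ with $p\le r$.

Adem, Davis and \"Unl\"u obtained this conclusion for groups of order prime to
$(n-1)!$. We also prove their conjecture that their theorem extends to $r=n$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The spherical space form problem has two parts: to decide which finite groups
act freely on some sphere \cite{MTW}, and to decide in which dimensions they do
so. Both questions make sense for products of spheres, and this paper is about
the second.

A finite group $G\subset U(n)$ has \emph{fixity} less than $r$ if no
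non--trivial element fixes an $r$--dimensional subspace of $\C^n$ pointwise.
Equivalently, $G$ acts freely on the Stiefel manifold $U(n)/U(n-r)$. This
manifold has the cohomology ring of
$$P(n,r)=\Sph^{2n-1}\times\Sph^{2n-3}\times\dots\times\Sph^{2(n-r)+1},$$
and one asks whether $G$ acts freely on $P(n,r)$ itself. Adem, Davis and
\"Unl\"u \cite{ADU} proved that it does if $r<n$ and $|G|$ is prime to
$(n-1)!$. This is a strong condition: since character degrees divide $|G|$, it
forces $G$ to be abelian unless $n$ is prime.

Later work removed the condition on the order, but gave up control of the
dimensions. \"Unl\"u and Yal\c{c}\i n \cite{UY} showed that a group of fixity
less than $r$ acts freely on a finite complex homotopy equivalent to some
product of $r$ spheres, and Davis \cite{Da} deduced a smooth action on some
product of $r+1$ spheres. Here we keep the manifold $P(n,r)$. Our main result
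is the following.

\begin{theorem}\label{main}
Let $1\le r<n$, and let $G\subset U(n)$ be a finite group which acts freely on
$U(n)/U(n-r)$. Suppose that $G$ contains $\Z/p\times\Z/p$ only for primes $p$
such that $p>r$, or $p=r$ and $p$ divides $n$. Then $G$ acts freely, smoothly
and homologically trivially on $P(n,r)$.
\end{theorem}

Thus only the primes up to $r$ are restricted, and even these, including $2$,
may divide the order of $G$. For large $n$ the hypothesis is automatic, and we
obtain

\begin{theorem}\label{square}
If $n\ge r^2$, then every finite subgroup of $U(n)$ which acts freely on
$U(n)/U(n-r)$ acts freely, smoothly and homologically trivially on $P(n,r)$.
For every prime $r$ this statement is false when $n=r^2-1$.
\end{theorem}

\noindent For instance, every subgroup of $U(n)$ of fixity one acts freely on
$\Sph^{2n-1}\times\Sph^{2n-3}$ if $n\ge4$; the manifold found in \cite{ADU} for
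these groups is $\Sph^{2n-1}\times\Sph^{4n-5}$. Our counterexamples have cyclic
Sylow subgroups at all primes other than $r$, so the restriction at $p=r$ in
Theorem~\ref{main} cannot be omitted. We do not determine the best bound for
composite $r$.

The case $r=n$, in which the manifolds are not simply connected, was left as a
conjecture in \cite{ADU}. We prove it as stated there.

\begin{theorem}\label{circle}
A finite subgroup of $U(n)$ of order prime to $(n-1)!$ acts freely, smoothly
and homologically trivially on $\Sph^{2n-1}\times\dots\times\Sph^3\times\Sph^1$.
\end{theorem}

The proof in \cite{ADU} propagates the action, in the sense of Cappell and
Weinberger \cite{CW}, across a map $P(n,r)\to U(n)/U(n-r)$ which is an
equivalence at the primes dividing $|G|$. In our setting there is usually no
such map, because Steenrod operations distinguish the two spaces at each prime
$p<r$. We therefore use the Stiefel manifold only at the large primes. At each
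small prime we use a linear action of a suitable subgroup on $P(n,r)$, and we
mix these actions to obtain a Poincar\'e complex. Its surgery obstruction is
shown to vanish by an algebraic null--cobordism over each $2$--hyperelementary
subgroup.

The outline of this argument, mixing followed by induction, is that of Madsen,
Thomas and Wall \cite{MTW}. That surgery obstructions for periodic groups can
disappear on a product of spheres was exploited by Hambleton \cite{Ha}. We also
use the tensor product complexes of Benson and Carlson \cite{BC} and the
visible $L$--theory of Weiss \cite{We}. At the large primes we need to split
the Stiefel manifold as a product of spheres. Such splittings were studied by
Serre \cite{Se}, and by Hemmi and Yamaguchi (see \cite{Ya}). We need one which
respects framings, and we construct it using Sullivan's Galois symmetry
\cite{Su}.

\section{Definitions and Preliminary Results}

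Throughout, $V=\C^n$, $k=n-r$, $P=P(n,r)$ and $d=\dim P=n^2-k^2$. For
$k<i\le n$ let $y_i\in H^{2i-1}(P)$ be the class of the factor $\Sph^{2i-1}$.
Coefficients are integral unless indicated, and an action is
\emph{homologically trivial} if it is trivial on integral homology. We write
$\Z_p$ for the $p$--adic integers.

Let $W_s=U(n)/U(n-s)$ be the space of orthonormal $s$--frames in $V$, and put
$W=W_r$. The orthogonal complements of the frames form a bundle $\xi_s$ over
$W_s$, with
$$\xi_s\oplus\C^s=W_s\times V\qquad\text{and}\qquad S(\xi_s)=W_{s+1}.$$
The ring $H^*(W_s)$ is exterior on classes $x_i$ of degree $2i-1$, for
$n-s<i\le n$. Here $x_i$ is pulled back from the bottom class of $W_{n-i+1}$,
and in the Borel fibration it transgresses to $\pm c_i(V)$. The boundary map
from the Thom space of $\xi_s$ to $\Sigma S(\xi_s)_+$ gives $U(n)$--maps
\begin{equation}\label{collapse}
(W_s)_+\wedge S^V=W_s^{\xi_s}\wedge S^{2s}\longrightarrow
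(W_{s+1})_+\wedge S^{2s+1}.
\end{equation}
Their composite is a $U(n)$--map $\rho_W\colon S^{rV}\to W_+\wedge S^{r^2}$ of
degree one. Similarly, if $P=\prod S(U_i)$ is a product of linear spheres and
$R=\bigoplus U_i$, we have the equivariant Pontryagin--Thom collapse
$\rho_P\colon S^R\to P_+\wedge S^r$.

\begin{definition}
A prime $p$ is \emph{regular} if $p>r$, or if $p=r$ and $p$ divides $n$.
\end{definition}

\begin{lemma}\label{rank}
If $G\subset U(n)$ acts freely on $W$ and contains $\Z/p\times\Z/p$, then
$n\le(p+1)(r-1)$. In particular $p>r$ if $n\ge r^2$.
\end{lemma}

\begin{proof}
The space $V$ is the sum of the fixed spaces of the $p+1$ subgroups of order
$p$ in $\Z/p\times\Z/p$, and each of these has dimension at most $r-1$.
\end{proof}

We recall some standard facts about a finite group $G$ of $p$--rank one (see
\cite{Sw} and \cite[Chapters VI, X]{Br}). Its Sylow $p$--subgroups are cyclic
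or generalized quaternion. Its subgroups of order $p$ are all conjugate, and if
$A$ is one of them, then $BN_G(A)\to BG$ is a mod $p$ homology equivalence.
Call $\tau\in H^{2i}(G)$, $i>0$, \emph{$p$--periodic} if its restriction to $A$
is non--zero. The $p$--component of such a class is invertible in $p$--local
Tate cohomology and generates $H^{2i}(G)_{(p)}$. These classes exist exactly
when $2i$ is a multiple of the $p$--period, which is $2[N_G(A):C_G(A)]$ for odd
$p$, and $2$ or $4$ for $p=2$.

Next we consider complexes in the bounded derived category of finitely
generated $\Z G$--modules, with the derived tensor product over $\Z$. A complex
is \emph{perfect} if it is equivalent to a finite complex of finitely generated
projective modules; it then has a class in $K_0(\Z G)$. For
$\tau\in H^{2i}(G)$ let $\K(\tau)$ be the cone of $\tau\colon\Z[-2i]\to\Z$. Its
cohomology is that of $\Sph^{2i-1}$. For a sequence $\tau=(\tau_i)$ of classes
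of positive even degrees put $\K(\tau)=\bigotimes_i\K(\tau_i)$, as in
\cite{BC}. Observe that
\begin{equation}\label{zero}
\text{if $E$ is perfect, then $E\otimes\K(\tau_i)$ is perfect of class zero,}
\end{equation}
since it is the cone of a map from an even shift of $E$ to $E$.

\begin{lemma}\label{moves}
Let $\tau$ and $\tau'$ be sequences of length at least two, with the same
degrees. Suppose that for each prime $p$ dividing $|G|$ one of the following
holds:
\begin{itemize}
\item for all $i$, the $p$--components of $\tau_i$ and $\tau'_i$ are unit
multiples of each other;
\item $G$ has $p$--rank one, and each sequence has a $p$--periodic term.
\end{itemize}
If $\K(\tau)$ is perfect, then so is $\K(\tau')$, and they have the same class.
\end{lemma}

\begin{proof}
Consider two moves: (a) multiply one term by an integer $u$ prime to $|G|$;
(b) change the $p$--component of one term, provided another term is
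$p$--periodic. These moves lead from $\tau$ to $\tau'$, one prime at a time.
Indeed, suppose that $\tau_a$ and $\tau'_b$ are $p$--periodic. We first make
$\tau_b$ agree with $\tau'_b$ at $p$, by (a) if $a=b$ and by (b) otherwise, and
then adjust the other terms by (b).

For (a), there is a map $\K(u\tau_i)\to\K(\tau_i)$ whose cone is a shift of the
perfect module $\Z/u$. Tensor with the other factors and apply \eqref{zero}.

For (b), let $L$ be the tensor product of the unchanged factors. The two
complexes are the cones of maps $f,f'\colon L'\to L$, where $L'$ is a shift of
$L$, and $f-f'$ is $p$--primary torsion. Morphisms modulo perfect complexes are
computed by Tate cohomology \cite{Bu}, and $L$ vanishes $p$--locally in that
quotient category because one of its factors does. Hence $f-f'=\beta\alpha$
factors through a perfect complex $E$. The map
$$\Phi=\begin{pmatrix}f&\beta\\ \alpha&1\end{pmatrix}\colon
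L'\oplus E\longrightarrow L\oplus E$$
has the same cone as $f'$. On the other hand $f$ is obtained from $\Phi$ by
composing with an inclusion and a projection, whose cones are $E$ and $E[1]$.
The octahedral axiom completes the proof.
\end{proof}

\section{Actions on a Product of Two Spheres}

Theorem~\ref{main} is obvious for $r=1$. For $r=2$ its hypothesis, together
with Lemma~\ref{rank}, excludes $\Z/2\times\Z/2$. This case can be settled with
vector bundles.

\begin{theorem}\label{two}
Let $n\ge3$, and let $G\subset U(n)$ have fixity at most one and contain no
$\Z/2\times\Z/2$. Then $G$ acts freely, smoothly and homologically trivially on
$\Sph^{2n-1}\times\Sph^{2n-3}$.
\end{theorem}

\begin{proof}
The order of $\pi_{2n-2}(SO(2n-2))$ is a power of two \cite{Ke}, say $2^e$. We
construct a complex $G$--bundle $\eta$ over $S(V)$ such that
\begin{enumerate}
\item $\eta_v\oplus\C\cong V$ as $G_v$--modules, for all $v\in S(V)$;
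\item the underlying bundle is the pullback of $\xi_1$ along a map of degree
divisible by $2^e$.
\end{enumerate}
We may take such a bundle to be smooth. By (1) the action on $S(\eta)$ is free,
and by (2) the underlying real bundle is trivial. The action is homologically
trivial since it preserves the orientations of base and fiber. Let $Q$ be a
Sylow $2$--subgroup of $G$.

Suppose first that $Q$ does not act freely on $S(V)$. Then its involution $z$
has $\dim V^z=1$. Since $H^2(G)_{(2)}\cong H^2(C_G(z))_{(2)}$, the character of
$Q$ on $V^z$ extends to a linear character $\chi$ of $G$ of $2$--power order. A
non--trivial element of $Q$ with a non--zero fixed vector fixes $V^z$, so
$\chi$ is trivial on all the isotropy groups of $S(V)$. Put
$U=V\otimes\chi^{-1}$. Then $U$ and $V$ agree on these isotropy groups, so
there is no obstruction to a $G$--map $S(V)\to S(U)$. Now $Q$ fixes a point
$u\in S(U)$, and the tangent representation of $G_u$ at $u$ has a trivial
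summand. Pinching off spheres along the orbit of $u$ therefore gives
$G$--self--maps of $S(U)$ of every degree congruent to $1$ modulo the odd
number $[G:G_u]$. By composing, we obtain a $G$--map $S(V)\to S(U)$ of degree
divisible by $2^e$. Let $\eta$ be the pullback of the bundle $\xi_1$ over
$S(U)$.

Now suppose that $Q$ acts freely. The isotropy groups have odd order, so
$S(V)_{hG}\to S(V)/G$ induces an isomorphism in $2$--adic $K$--theory. As
$\widetilde K(S(V)/Q)$ is a finite $2$--group, there is a bundle $\kappa$ over
$S(V)/G$, of some large rank $m$, such that $V\oplus\kappa$ is trivial over
$S(V)/Q$. Regard $V\oplus\kappa$ as a $G$--bundle over $S(V)$. The singular set
is a disjoint union of circles, and over it the tautological section of $V$ and
a trivialization of $\kappa$ give an equivariant $(m+1)$--frame field. This
extends over the free cells, because $U(n+m)/U(n-1)$ is $(2n-2)$--connected.
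Its orthogonal complement $\eta$ satisfies (1).

In the $Q$--invariant trivialization, the frame field is a map
$S(V)\to U(n+m)/U(n-1)$ which factors through $S(V)/Q$. Its class in
$\pi_{2n-1}=H_{2n-1}=\Z$ is thus divisible by $|Q|$. By changing the field on a
free orbit of top cells we can add any multiple of $|G|$, and so make the class
divisible by $2^e$. The generator of this homotopy group has complement bundle
$\xi_1$, which gives (2).
\end{proof}

\section{Stiefel Manifolds at Regular Primes}

In this section $3\le r<n$ and $p$ is a regular prime, necessarily odd. A hat
denotes $p$--completion, and $q=2(p-1)$. Our aim is

\begin{proposition}\label{split}
There is an equivalence $h\colon\widehat P\to\widehat W$ with $h^*x_i=y_i$ for
all $i$. If $p<n$, it can be chosen to carry the stable class of $\rho_P$ to
that of $\rho_W$.
\end{proposition}

For the next two lemmas assume that $p<n$, fix $1\le s<r$, and put $j=n-s$.
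Then either $s\le p-2$, or $s=p-1$ and $p$ divides $j-1$. Moreover $j\ge3$, and
$j\ge4$ if $p=3$. We have $\dim W_s=s(2j+s)\le qj+(p-1)^2$. Let
$$\Pi_t=\pi_{t+2j-1}(\Omega^\infty\Sigma^\infty\Sph^{2j-1},\Sph^{2j-1})_{(p)}.$$

\begin{lemma}\label{toda}
If $0<t\le qj+(p-1)^2$ and $\Pi_t\ne0$, then $t=qb-\delta$ with
$\delta\in\{1,2\}$ and $b\ge j+\delta-1$.
\end{lemma}

\begin{proof}
Filter by double suspensions. For each $m\ge j$, the fibrations of James and
Toda \cite[Chapter XIII]{To} give a $p$--local exact sequence
$$\pi_{t+2m}(\Sph^{2pm-1})\to\pi_{t+2m-1}(\Omega^2\Sph^{2m+1},\Sph^{2m-1})
\to\pi_{t+2m+1}(\Sph^{2pm+1}).$$
The outer groups lie in the stems $t-qm+1$ and $t-qm$. These are less than
$pq-2$, so the groups are stable. The positive $p$--local stems below $pq-2$
vanish except in degrees congruent to $-1$ modulo $q$. The middle group is
finite, so the zero stem on the right contributes nothing. The remaining
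possibilities are those listed.
\end{proof}

The isomorphism $\xi_s\oplus\C^s=V$ gives a Thom class $u$ for $\xi_s$ in
stable cohomotopy. Its restriction to the zero section is the \emph{stable
Euler class}.

\begin{lemma}\label{euler}
The stable Euler class of $\xi_s$ is zero at $p$.
\end{lemma}

\begin{proof}
Let the circle $\mathbb T$ act trivially on $W_s$ and by scalars on bundles,
and let $L$ be its standard representation. The Euler class refines to a stable
$\mathbb T$--map $\gamma\colon(W_s)_+\to S^{jL}$. If $\alpha\colon S^0\to S^L$
is the inclusion, then $\alpha^s\gamma=\alpha^n$. Let $\Phi_a$ be the fiber of
the map of fixed point spectra $(S^{aL})^{\mathbb T}\to(S^{nL})^{\mathbb T}$.
Then $\gamma-\alpha^j$ lifts to $\Phi_j$.

By the Adams isomorphism \cite{LMS},
$\Phi_a\simeq\Sigma(\C P^{n-1}/\C P^{a-1})$. The map $\Phi_{j-1}\to\Phi_j$ has
fiber a sphere of dimension $2j-1$, so it is onto in homology. The attaching
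maps of $\Phi_{j-1}$ lie in positive stems at most $2s-1\le2p-3$. They vanish
at $p$ if $s\le p-2$. If $s=p-1$, the only possible one is detected by
$\mathcal P^1$ on the bottom class, and this is zero because $p$ divides $j-1$.
So $\Phi_{j-1}$ is a wedge of spheres at $p$, and $\Phi_{j-1}\to\Phi_j$ has a
section there. Thus $\gamma$ is $p$--locally a multiple of $\alpha$, which is
null non--equivariantly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{split}]
If $p\ge n$, there are maps $\Sph^{2i-1}\to U(n)$ on which the primitive
classes $x_i$ are non--zero mod $p$ \cite{Se}. Multiply them, project to $W$,
and rescale the spheres by $p$--adic units.

Let $p<n$, with $s$ and $j$ as above. Write $\mathbf S$ for the sphere
spectrum, and let $Z$ be the homotopy fiber of
$B\Aut(\widehat\Sph^{2j-1})\to B\Aut(\widehat{\mathbf S})$. This simply
connected, $p$--complete space classifies $\widehat\Sph^{2j-1}$--fibrations
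with a stable cohomotopy Thom class. Let $\theta\colon\widehat W_s\to Z$
classify $(S(\xi_s),u)$. We show by induction on $s$ that $\theta$ is null. A
null--homotopy gives an equivalence
$\widehat W_{s+1}\simeq\widehat W_s\times\widehat\Sph^{2j-1}$ over
$\widehat W_s$ which preserves Thom classes. The stable class of
\eqref{collapse} depends only on the sphere bundle and its Thom class, so these
equivalences combine to give the required $h$.

\smallskip\noindent\emph{Step 1: a symmetry of $\theta$.}
The Galois group of $\Q$ acts on the $p$--completed homotopy types of varieties
over $\Q$, functorially for diagrams of varieties \cite{Su}, \cite{Fr}. An
element $\psi$ has degree $c^a$ on $\C^a-\{0\}$, where $c\in\Z_p^\times$ is
given by the cyclotomic character. Choose $\psi$ so that $c$ is a primitive
root mod $p$. Up to homotopy $W_s$ is the variety $GL_n/GL_j$, and the bundle
$\xi_s$ and the isomorphism $\xi_s\oplus\C^s=V$ are defined over $\Q$. So
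$\psi$ acts on the completed sphere bundle of $\xi_s$, and it commutes with the
map $W_s^{\xi_s}\wedge S^{2s}\to S^{2n}$ which represents $u$. Hence
$\psi^*u=c^ju$. This means that
$$\theta\psi\simeq\mu\theta,$$
where $\mu\colon Z\to Z$ multiplies Thom classes by $c^j$. Also
$\psi^*x_i=c^ix_i$, because the bottom class of $GL_n/GL_{i-1}$ is detected on
$GL_i/GL_{i-1}\simeq\C^i-\{0\}$.

\smallskip\noindent\emph{Step 2: the first obstruction.}
Suppose that $\theta$ is essential, and let $m$ be minimal such that it is
essential in the $m$th Postnikov section of $Z$. There it comes from a
non--zero class $o\in H^m(W_s;\pi_mZ)$. By induction $\widehat W_s$ is a
product of spheres, so $\Sigma W_s$ is $p$--adically a wedge of spheres. Maps
from $\Sigma W_s$ therefore lift through every stage of a Postnikov tower. It
follows that $o$ has no indeterminacy, and the same holds with any other simply
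connected $p$--complete target. So $o$ is natural.

Write $o=\sum o_Ix_I$, where $x_I=\prod_{i\in I}x_i$ runs over the monomials of
degree $m$, and fix $I\subset\{j+1,\dots,n\}$ with $o_I\ne0$. Put
$w=\sum_{i\in I}i$, so that $m=2w-|I|$. Let
$e\colon Z\to\Omega^\infty\Sigma^{2j}\widehat{\mathbf S}$ be the universal
stable Euler class. Step~1 and Lemma~\ref{euler} give
$$\mu_*o_I=c^wo_I\qquad\text{and}\qquad e_*o_I=0.$$

\smallskip\noindent\emph{Step 3: the homotopy groups of $Z$.}
The total space $Z'$ of the universal fibration over $Z$ is the fiber of
$B\Aut_*(\widehat\Sph^{2j-1})\to B\Aut(\widehat{\mathbf S})$, where $\Aut_*$
denotes based equivalences. Thus $\pi_mZ'=\Pi_m$, and we have an exact sequence
$$\Pi_m\longrightarrow\pi_mZ\xrightarrow{\ \partial\ }
\pi_{m-1}(\widehat\Sph^{2j-1}).$$
Here $\partial$ is the obstruction to a section, and its stabilization is
$\pm e_*$. The map $\mu$ lifts to $Z'$, with degree $c^j$ on the fiber. Since
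$\widehat\Sph^{2j-1}$ is an $H$--space, $\partial\mu_*=c^j\partial$. For the
same reason the fundamental group of $B\Aut_*(\widehat\Sph^{2j-1})$ acts
trivially on its higher homotopy groups, as it does on those of
$B\Aut(\widehat{\mathbf S})$. On $\pi_mZ'$ the map $\mu_*$ is the action of an
element of this fundamental group, so $(\mu_*-1)^2=0$ on $\Pi_m$.

If $\partial o_I=0$, it follows that $\Pi_m\ne0$ and $(c^w-1)^2o_I=0$, so $p-1$
divides $w$. Put $\epsilon=0$ in this case. If $\partial o_I\ne0$, then
$(c^w-c^j)\partial o_I=0$, so $p-1$ divides $w-j$. Moreover $\partial o_I$ is
stably trivial, so $\Pi_{m-2j+1}\ne0$. Put $\epsilon=1$ in this case.

\smallskip\noindent\emph{Step 4: a count.}
Let $w'=w-\epsilon j$ and $\delta=|I|-\epsilon$. In both cases $q$ divides
$2w'$, we have $0\le\delta<q$, and $\Pi_{2w'-\delta}\ne0$. By
Lemma~\ref{toda},
$$\delta\in\{1,2\}\qquad\text{and}\qquad w'\ge(p-1)(j+\delta-1).$$
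The elements of $I$ are distinct and at most $j+p-1$. If $\delta=1$, this gives
$w'\le j+2p-3<(p-1)j$. If $\delta=2$ and $p\ge5$, it gives
$w'\le2j+3p-6<(p-1)(j+1)$. If $\delta=2$ and $p=3$, then $\epsilon=0$ and
$I=\{j+1,j+2\}$, so $w'$ is odd and is not divisible by $p-1$. Each case is a
contradiction.
\end{proof}

\section{Mixing Group Actions}

We now prove Theorem~\ref{main} for $r\ge3$. The prime $2$ is not regular, so a
Sylow $2$--subgroup $Q$ of $G$ is trivial, cyclic or generalized quaternion.

For each prime $p$ we choose a subgroup $N_p$, such that $BN_p\to BG$ is a mod
$p$ homology equivalence, and an $N_p$--manifold $M_p$ whose $p$--completion is
identified with that of $P$.
\begin{itemize}
\item If $p$ does not divide $|G|$, let $N_p=1$ and $M_p=P$.
\item If $p$ divides $|G|$ and is regular, let $N_p=G$ and $M_p=W$, with the
identification of Proposition~\ref{split}.
\item If $p=2$ and $Q\ne1$ is cyclic, then $G$ retracts onto $Q$. Let $N_2=G$,
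and let $U_2$ be the sum of $b$ copies of a faithful character of $Q$, where
$b$ is even and $k<b\le n$.
\item In the remaining cases $G$ has $p$--rank one. Choose $A$ of order $p$,
with $A\subset Q$ if $p=2$. Let $N_p=N_G(A)$ and $U_p=(V^A)^\perp$. Its
dimension $b$ satisfies $k<b\le n$. If $p=2$ then $b$ is even, since a
quaternion group acts freely on $S(U_2)$.
\end{itemize}
In the last two cases let $M_p=P$, with $N_p$ acting on the factor
$\Sph^{2b-1}=S(U_p)$ and trivially on the others. In particular $Q$ acts freely
on $M_2=P$, through a single factor $\Sph^{2b-1}$ with $b$ even. Let $R_p$ be
the representation of $N_p$ whose one--point compactification is the source of
the collapse map $\rho_{M_p}$.

Let $\Aut_1(P)$ be the monoid of self--maps homotopic to the identity, and put
$B=B\Aut_1(P)\times BSO$. This space is simply connected and of finite type,
and $BG$ is rationally acyclic. The arithmetic square \cite{Su}, \cite{BK}
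therefore gives
\begin{equation}\label{mix}
\Map_*(BG,B)\simeq\prod_p\Map_*(BG,B^\wedge_p)
\simeq\prod_p\Map_*(BN_p,B^\wedge_p).
\end{equation}
Also $B\Aut_1(P)^\wedge_p\simeq B\Aut_1(P^\wedge_p)$. As $N_p$ acts on $M_p$
through a connected group, the completed Borel fibration of $M_p$ and the
virtual bundle $\dim R_p-R_p$ define a point of the $p$th factor on the right.
We obtain a fibration
$$P\longrightarrow Y\longrightarrow BG$$
and a stable vector bundle $\nu$ over $BG$, which we pull back to $Y$. The
group $\pi_1Y=G$ acts on $\widetilde Y\simeq P$ by maps homotopic to the
identity. Write $Y_H=\widetilde Y/H$ for $H\subset G$. Applying \eqref{mix} to
$Q$, we identify $Y_Q$ with the manifold $P/Q$, and $\nu|_{Y_Q}$ with its
stable normal bundle.

We will also patch elements of a finitely generated abelian group $\Gamma$. To
give an element of $\Gamma$ with prescribed image in $\Gamma\otimes\Q$ is the
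same as to give an element of each $\Gamma\otimes\Z_p$ with that rational
image.

\begin{proposition}\label{finite}
The space $Y$ is homotopy equivalent to a finite oriented Poincar\'e complex of
dimension $d$.
\end{proposition}

\begin{proof}
Let $C^*=C^*(\widetilde Y)$, a commutative ring object in the derived category
of $\Z G$. To say that $y_i$ transgresses to a class $\tau_i$ is to say that
the unit $\Z\to C^*$ extends to a map
$$\iota_i\colon\K(\tau_i)\longrightarrow C^*$$
which takes the generator of degree $2i-1$ to $y_i$.

Such maps exist $p$--adically over $N_p$. If $M_p=W$ the class is
$\pm c_i(V)$. If $M_p=P$ it is the Euler class of the $i$th sphere, and we
choose the map to factor through the cochains of that sphere. Let
$\tau_i\in H^{2i}(G)$ have these $p$--components. Since $G$ acts trivially on
the cohomology of both complexes, restriction from $G$ to $N_p$ is an
isomorphism on $\Hom(\K(\tau_i),C^*)\otimes\Z_p$. Rationally a map is
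determined by its effect on cohomology. So the local maps patch to give
$\iota_i$. Over $Q$, this map factors through the cochains of the factor
$\Sph^{2i-1}$ of $P$.

The product of the $\iota_i$ is an equivalence $\K(\tau)\to C^*$. In the same
way $\K(c_{k+1}(V),\dots,c_n(V))\simeq C^*(W)$, which is a finite free complex.
Lemma~\ref{moves} applies to these two sequences. Indeed, they agree up to sign
at regular primes. At any other prime $p$ dividing $|G|$, the Euler class of
$U_p$ is $p$--periodic, and so is $c_b(V)$ for $b=n-\dim V^A$, where $|A|=p$.

Thus $C^*$, and hence its dual, is equivalent to a finite free complex. By
\cite{W1}, $Y$ is homotopy equivalent to a finite complex. It satisfies
Poincar\'e duality because its finite universal cover does.
\end{proof}

We write $SF$ for the monoid of stable self--maps of spheres of degree one, and
$F/O$ for the classifying space of smooth normal invariants. For odd $p$, the
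first $p$--torsion in $\pi_*(F/O)$ comes from $\beta_1$, in degree
$2p(p-1)-2$. In particular
\begin{equation}\label{torsion}
\pi_m(F/O)\text{ has no $p$--torsion for }m\le p^2.
\end{equation}

\begin{proposition}\label{normal}
There is a smooth degree one normal map $f\colon M\to Y$ whose covering over
$Y_Q=P/Q$ has trivial normal invariant.
\end{proposition}

\begin{proof}
Let $T=\Sigma^\infty\widetilde Y_+\wedge S^\nu$, a spectrum with $G$--action.
Its homotopy orbit spectrum $T_{hH}$ is the Thom spectrum of $\nu$ over $Y_H$.
As $\widetilde Y$ is a finite free complex, the norm map $T_{hH}\to T^{hH}$ is
an equivalence, and under it passage to a covering corresponds to restriction.
Since $G$ acts trivially on $\pi_*T$, we have
$$\pi_d(Y^\nu)\otimes\Z_p=\pi_d\bigl((T^\wedge_p)^{hG}\bigr)
=\pi_d\bigl((T^\wedge_p)^{hN_p}\bigr).$$
The equivariant map $\rho_{M_p}$ defines an element of degree one in the last
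group. The group $\pi_d(Y^\nu)$ is finitely generated and is detected
rationally by the degree. So these elements patch to a class $\rho$ of degree
one, and transversality gives $f$.

By Atiyah duality, the classes of degree one in $\pi_d((P/Q)^\nu)$ form the
finite group $[P/Q,SF]$, with $\rho_P$ as the identity element. Let $v$ be the
element given by $\rho$. The normal invariant in question is, up to sign, the
image of $v$ in $[P/Q,F/O]$. The $2$--component of $v$ is trivial by
construction. At an odd prime $p$ the map $P\to P/Q$ is a homology equivalence,
so we may work on $P$. If $M_p=P$, the $p$--component of $v$ is trivial by
construction. If $M_p=W$ and $p<n$, it is trivial by Proposition~\ref{split}.
If $p\ge n$, then $d<p^2$, and $[P,F/O]$ has no $p$--torsion by
\eqref{torsion}.
\end{proof}

To study the surgery obstruction of $f$ we recall the visible $L$--groups (see
\cite{We} and \cite{Ra}). For a finite free $\Z H$--complex $C$ put
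$$VQ^d(C)=H_d\Bigl(\bigl((C\otimes_\Z C)^{h\Z/2}\bigr)_{hH}\Bigr).$$
Pairs $(C,\phi)$, with $\phi\in VQ^d(C)$ inducing Poincar\'e duality, have a
cobordism group $VL^d(\Z H)$. Applying the diagonal to the fundamental class of
a finite oriented Poincar\'e complex $X$ with fundamental group $H$ gives its
visible signature $\sigma^v(X)\in VL^d(\Z H)$. We use three facts.
\begin{itemize}
\item The map $L^h_d(\Z H)\to VL^d(\Z H)$ takes the surgery obstruction of a
normal map $M\to X$ to $\sigma^v(M)-\sigma^v(X)$.
\item The visible signature of a closed manifold lies in the image of the
assembly map $H_d(BH;\mathbb L^\bullet(\Z))\to VL^d(\Z H)$.
\item Assembly identifies the relative groups of $L^h_*(\Z H)\to VL^*(\Z H)$
with those of
$H_*(BH;\mathbb L_\bullet(\Z))\to H_*(BH;\mathbb L^\bullet(\Z))$.
\end{itemize}
Here $\mathbb L_\bullet(\Z)$ and $\mathbb L^\bullet(\Z)$ are the periodic
quadratic and symmetric $L$--spectra. A diagram chase shows that \emph{if
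$\sigma^v(X)=0$, then the surgery obstruction of any degree one normal map to
$X$ is assembled from $H_d(BH;\mathbb L_\bullet(\Z))$.}

\begin{proposition}\label{visible}
If $H\subset G$ is $2$--hyperelementary, then $\sigma^v(Y_H)=0$.
\end{proposition}

\begin{proof}
We will fill in one of the spheres with a disc, at the level of chain
complexes. After conjugation, $Q'=H\cap Q$ is a Sylow $2$--subgroup of $H$. As
$H$ has a normal cyclic subgroup of odd order with quotient $Q'$, it has
$p$--rank one for each $p$ dividing $|H|$, and all its $p$--periods are powers
of two. Restrict the $\tau_i$ and $\iota_i$ to $H$. For each such $p$ some
$\tau_i$ is $p$--periodic, for otherwise $\K(\tau)$ would not be perfect over a
subgroup of order $p$.

Let $a$ be the odd member of $\{k+1,k+2\}$. Since $r\ge3$, we have $a+1\le n$.
We arrange that for each $p$ there is a $p$--periodic $\tau_i$ with $i\ne a$.
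For $p=2$ this holds by the choice of $M_2$. Suppose that $p$ is odd and that
$\tau_a$ is the only $p$--periodic term. The $p$--period is a power of two
dividing $2a$, so there is a $p$--periodic class $t\in H^2(H)_{(p)}$. The
product $t\tau_a$ lies in the indeterminacy of the transgression. We may
therefore replace $\tau_{a+1}$ by the $p$--periodic class $\tau_{a+1}+t\tau_a$,
changing $\iota_{a+1}$ only at $p$.

Put $D^*=\bigotimes_{i\ne a}\K(\tau_i)$. Some $2i$ with $i\ne a$ is a multiple
of the largest $p$--period, and hence of all of them. Consider a sequence which
in this degree has a class that is $p$--periodic for all $p$, and is zero in
the other $r-2\ge1$ places. Its complex is perfect of class zero, by
\eqref{zero}. By Lemma~\ref{moves} the same holds for $D^*$. Thus the product
of the $\iota_i$ with $i\ne a$ is dual to a map of finite free complexes
$$g\colon C=C_*(\widetilde Y)\longrightarrow D.$$
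Let $\phi\in VQ^d(C)$ be the structure of $Y_H$. We claim that $g_*\phi=0$.

After localizing at $2$, the transfer from $H$ to $Q'$ is injective on
$VQ^d(D)$. Over $Q'$ the map $g$ is induced by the projection of $P$ onto
$X=\prod_{i\ne a}\Sph^{2i-1}$. Since $a$ is odd, $Q'$ acts freely on $X$, and
so $H_d(X/Q')=0$. By naturality of the diagonal, $g_*\phi$ vanishes at $2$.

After inverting $2$, the group $VQ^d(D)$ embeds in
$$H_d(D\otimes_{\Z H}D)=\Hom(D^*\otimes D^*,\Z[-d]),$$
where $\Hom$ is taken in the derived category. The element $g_*\phi$ becomes
the composite
\begin{equation}\label{pairing}
D^*\otimes D^*\longrightarrow C^*\otimes C^*\xrightarrow{\ \cup\ }C^*
\longrightarrow\Z[-d].
\end{equation}
By commutativity, the product $\K(\tau_i)\otimes\K(\tau_i)\to C^*$ factors
through the symmetric square of $\K(\tau_i)$. Multiplication by the unit is an
equivalence from $\K(\tau_i)$ to this symmetric square, because the second
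cohomology generator has odd degree. So the product factors through $\iota_i$,
and \eqref{pairing} factors through a map $D^*\to\Z[-d]$. Any such map is zero,
as the cohomology of $D^*$ lies in degrees less than $d$. This proves the
claim.

A null--homotopy of $g_*\phi$ makes $g$ into a visible symmetric pair. It is a
Poincar\'e pair if the resulting map from $D^{d-*}$ to the fiber of $g$ is an
isomorphism on homology. Now $g$ is onto in homology, so this map is just cap
product with $[P]$, from the subalgebra generated by the $y_i$ with $i\ne a$ to
the kernel of $H_*(P)\to H_*(X)$. This is an isomorphism. Hence $(C,\phi)$ is
null--cobordant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{two} we may assume that $r\ge3$. Let $\sigma\in L^h_d(\Z G)$ be
the surgery obstruction of the normal map of Proposition~\ref{normal}. It
restricts to zero on $Q$. The group $L^h_d(\Z G)$ is finitely generated and has
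no odd torsion \cite{W3}, and its localization at $2$ is detected on the
$2$--hyperelementary subgroups \cite{Dr}.

Let $H$ be such a subgroup, with Sylow $2$--subgroup $Q'$. By
Proposition~\ref{visible}, $\res_H\sigma$ is assembled from
$H_d(BH;\mathbb L_\bullet(\Z))$. At $2$ the spectrum $\mathbb L_\bullet(\Z)$ is
a sum of Eilenberg--MacLane spectra, so restriction to $Q'$ followed by
induction is multiplication by $[H:Q']$ on this homology group. Assembly
commutes with both operations. Hence, $2$--locally,
$$[H:Q']\res_H\sigma=\ind_{Q'}^H\res_{Q'}\sigma=0.$$
Therefore $\sigma=0$, and by surgery \cite{W2} we may assume that
$f\colon M\to Y$ is a homotopy equivalence.

It remains to make the universal cover of $M$ diffeomorphic to $P$. The
covering of $f$ over $P/Q$ has trivial normal invariant, so it is obtained from
the identity by the action of some $x\in L^h_{d+1}(\Z Q)$. The structure
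$\widetilde M\to P$ is then obtained from the identity by the action of
$\res x\in L_{d+1}(\Z)$. The cokernel of
$$\res\colon L^h_{d+1}(\Z G)\longrightarrow L_{d+1}(\Z)$$
is a $2$--group. This needs comment only if $4$ divides $d+1$. In that case the
multisignature $L^h_{d+1}(\Z G)\to RO(G)$ is onto after inverting $2$
\cite{W3}, and the trivial representation has signature one. Since
$\res\ind_Q^Gx=[G:Q]\res x$, the class of $\res x$ in the cokernel has odd
order, and so it is zero. Choose $x'\in L^h_{d+1}(\Z G)$ with
$\res x'=-\res x$, and change $M$ by the action of $x'$. The new universal
cover is $h$--cobordant, and hence diffeomorphic, to $P$. The deck
transformations give a free smooth action of $G$, and each of them is homotopic
to the identity.
\end{proof}

\section{Applications and Examples}

The first assertion of Theorem~\ref{square} is trivial for $r=1$, and otherwise
follows from Theorem~\ref{main} and Lemma~\ref{rank}. The second is the next
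proposition. Its proof applies Steenrod operations to transgressions, as Oliver
\cite{Ol} and R\"uping, Stephan and Yal\c{c}\i n \cite{RSY} did for $A_4$.

\begin{proposition}
Let $p$ be a prime and $n=p^2-1$. There is a group $G\subset U(n)$ of fixity
$p-1$, with cyclic Sylow subgroups at all primes other than $p$, which has no
free homologically trivial action on $P(n,p)$.
\end{proposition}

\begin{proof}
For $p=2$ take $A_4\subset SO(3)$, and suppose that it acts freely on
$P=\Sph^5\times\Sph^3$. Use mod $2$ coefficients. The groups $H^2(A_4)$ and
$H^4(A_4)$ are generated by $w_2$ and $w_2^2$. The class of degree three
transgresses to some $\tau\in H^4(A_4)$, and $Sq^2\tau$ is a multiple of $\tau$
because $Sq^2$ vanishes on $P$. Since $Sq^2w_2^2=w_3^2$ is not a multiple of
$w_2^2$, we get $\tau=0$. For the four--group $E\subset A_4$ it follows that
$\dim H^3(P/E)=5$ and $\dim H^5(P/E)\ge6$. This contradicts Poincar\'e duality.

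For odd $p$ let $E$ be the additive group of $\F_{p^2}$, and let
$G=E\rtimes\Z/n^2$, where the cyclic group acts through a surjection onto
$\F_{p^2}^\times$. Let $V$ be the reduced permutation representation on the set
$\F_{p^2}$, tensored with a faithful character of $\Z/n^2$. Elements of order
$p$ have fixed spaces of dimension $p-1$, and all other elements of prime order
act as non--trivial scalars. So the fixity is $p-1$.

In positive degrees $H^*(E)=\F_p[a,b]\otimes\Lambda(\gamma)$, with $|a|=|b|=2$
and $|\gamma|=3$. A generator of $\Z/n^2$ has eigenvalues $\omega,\omega^p$ in
degree two and $\omega^{p+1}$ in degree three, where $\omega$ has order $n$. In
degrees $0<t\le2p-1$ all eigenvalues have the form $\omega^m$ with
$0<m\le p^2-p+1<n$. So $H^t(G)_{(p)}=0$ in these degrees. In particular there
is no non--zero invariant polynomial of degree $p-1$ in $a$ and $b$.

Suppose that $G$ acts freely and homologically trivially on $P$. By this
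vanishing, in the $p$--local spectral sequence each $y_i$ transgresses to an
invariant polynomial $\tau_i$ of degree $i$. Invariance under $\F_p^\times$
forces $\tau_i=0$ unless $i=p^2-p$ or $i=n$. Let $\tau=\tau_{p^2-p}$. Since
$\mathcal P^1$ vanishes on $P$, the class $\mathcal P^1\tau$ is a multiple of
$\tau$ in $H^*(G;\F_p)$. Modulo nilpotents the multiplier is an invariant
polynomial of degree $p-1$, so
$$\mathcal P^1\tau=a^p\,\partial_a\tau+b^p\,\partial_b\tau=0.$$
Euler's identity gives $a\,\partial_a\tau+b\,\partial_b\tau=0$ as well. Both
derivatives therefore vanish, and $\tau$ is the $p$th power of an invariant
polynomial of degree $p-1$. Hence $\tau=0$, and every $y_i$ with $i<n$ is a
permanent cycle. The spectral sequence for $E$ then collapses after the
transgression of $y_n$. So $H^*(P/E)$ contains $H^*(E)/(\tau_n)$, which is
non--zero in infinitely many degrees. This is impossible.
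\end{proof}

\begin{proof}[Proof of Theorem~\ref{circle}]
If $n\le2$, the manifold $U(n)$ is itself the required product. If $G$ is
abelian, it lies in a torus of rank $n$, which acts freely on any product of
$n$ odd spheres. Otherwise $V$ has an irreducible summand whose degree is
greater than one and divides $|G|$. So we may assume that $n=p$ is an odd
prime.

If $p=3$, pinching along a free orbit gives a smooth $G$--self--map of $S(V)$
of even degree $1+|G|$. Pull back the principal bundle $U(3)\to S(V)$ along it.
Since $\pi_4(U(2))=\Z/2$, the result is a free action on $\Sph^5\times U(2)$.
It is homologically trivial because the map to $U(3)$ is a rational homology
equivalence.

Let $p\ge5$. Write $\mathbb T$ for the scalars and $\mu_p\subset\mathbb T$ for
the $p$th roots of unity. The group $G'=(G\mathbb T)\cap SU(p)$ is finite, of
order prime to $(p-1)!$, and acts freely on $U(p)/U(1)$. By the proof of
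Theorem~\ref{main}, it acts freely on $P'=P(p,p-1)$ by diffeomorphisms
homotopic to the identity. Hence $G\subset G'\times_{\mu_p}\mathbb T$ acts
freely on $P'\times_{\mu_p}\mathbb T$, and trivially on its rational homology.
This manifold is the mapping torus of a generator $\zeta$ of $\mu_p$. It is
therefore enough to show that $\zeta$ is pseudo--isotopic to the identity of
$P'$.

The group of pseudo--isotopy classes of diffeomorphisms homotopic to the
identity is the cokernel of $\pi_1\Aut_1(P')\to\mathcal S$, where $\mathcal S$
is the smooth structure group of $P'\times I$ relative to its boundary. Since
$\dim P'=p^2-1$ is divisible by four, there is an exact sequence of groups
$$L_{p^2+1}(\Z)=\Z/2\longrightarrow\mathcal S\longrightarrow
[\Sigma P'_+,F/O].$$
By \eqref{torsion}, $\mathcal S$ has no element of order $p$. An element coming
from $\pi_1\Aut_1(P')$ has finite order, because its rational normal invariant
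is given by the Pontryagin classes of $P'\times\Sph^1$, which vanish. As
$\zeta^p=1$, a lift of $\zeta$ to $\mathcal S$ has finite order, necessarily
prime to $p$. So the class of $\zeta$ is trivial.
\end{proof}

\begin{example}
By Theorem~\ref{circle}, the group $\Z/p\wr\Z/p\subset U(p)$, which has rank
$p$, acts freely and smoothly on
$\Sph^{2p-1}\times\dots\times\Sph^3\times\Sph^1$.
\end{example}

\begin{example}
The group $G_p\subset U(p)$ of order $2p^3(p-1)$ and fixity one, due to Shalev
and discussed in \cite{ADU}, acts freely and smoothly on
$\Sph^{2p-1}\times\Sph^{2p-3}$ for every prime $p\ge5$.
\end{example}

\begin{example}
Let $n\ge r^2$, and choose a prime $p\equiv1\pmod n$. Index a basis $(e_x)$ of
$V$ by the $n$th roots of unity in $\F_p$. Let a polynomial $g\in\F_p[x]$ of
degree less than $r$ multiply $e_x$ by $\exp(2\pi i\,g(x)/p)$. Adjoin the
cyclic shift of the basis multiplied by a scalar of order $n^2$. This gives a
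group $G=(\Z/p)^r\rtimes\Z/n^2$. Its elements of prime order are either scalars
or non--zero polynomials, so its fixity is $r-1$. Thus $G$ has rank $r$ and
acts freely and smoothly on the product of $r$ spheres $P(n,r)$. By the choice
of $n$, its order can be made divisible by any given integer.
\end{example}

\end{document}
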